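\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vep}{\varepsilon}
\newcommand{\al}{\alpha}

\begin{document}

\title[Hitting times in every dimension]{Hitting times for the homology of random simplicial complexes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Linial--Meshulam complex, hitting time, integral homology, growing dimension, phase transition.}

\begin{abstract}
We study the Linial--Meshulam process of $d$-dimensional complexes on $n$ vertices, where $d$ may depend on $n$ in an arbitrary way. We prove that, with high probability, the integral homology in degree $d-1$ vanishes at the moment when the last isolated face is covered, if and only if $n-d\to\infty$. Dually, the first $d$-cycle over any field is the boundary of a simplex if and only if $d\to\infty$. When $d\to\infty$ and $d=o(n)$, we also show that the top homology has two separate phase transitions, at $p\sim d/(en)$ and at $p\sim d/n$, and that there is no torsion below the second one.
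\end{abstract}

\maketitle

\section{Introduction}

This paper is about homological connectivity of random simplicial complexes whose dimension is not held fixed. The \emph{Linial--Meshulam complex} $Y_d(n,p)$ has vertex set $[n]=\{1,\dots,n\}$, contains every face of dimension below $d$, and contains each $d$-face independently with probability $p$. A $(d-1)$-face is \emph{isolated} if no $d$-face contains it. Isolated faces are the simplest obstruction to the vanishing of $H_{d-1}$, and a basic problem is to decide whether they are also the last one.

For $d=1$ they are, by the theorem of Bollob\'as and Thomason \cite{BT} on random graphs. Linial and Meshulam \cite{LM} and Meshulam and Wallach \cite{MW} located the threshold for $H_{d-1}=0$ at $p=d\log n/n$ under two restrictions: the coefficient group is fixed and finite, and the dimension is fixed. The critical window was studied in \cite{KP}. The first restriction was removed in stages by Hoffman, Kahle and Paquette \cite{HKP}, \L uczak and Peled \cite{LuP}, and Newman and Paquette \cite{NP}, who obtained the hitting time theorem over $\Z$ for every fixed $d$. The top homology $H_d$ has a parallel history \cite{Koz,ALLM,AL}. Linial and Peled \cite{LiP} found a constant $c_d$ such that $H_d(Y_d(n,c/n);\mathbb R)$ is generated by a bounded number of boundaries of simplices if $c<c_d$, and has dimension of order $n^d$ if $c>c_d$. These results also require $d$ to be fixed. Complexes of unbounded dimension have been studied in the medial regime of the multiparameter model \cite{FM,BF}, which is a different distribution.

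Here we remove the restriction on the dimension. We determine exactly the sequences $d=d(n)$ for which the hitting time theorem holds over $\Z$, and we identify the homology group in the critical window. We also describe the evolution of $H_d$ over all fields whenever $d$ tends to infinity sublinearly, however slowly. The method of \cite{MW,NP} counts cochains with the help of an isoperimetric inequality that loses a factor $d+1$. We work instead with the rank of a random set of faces. We show that the expected rank deficiency is very small, convert this into an exponential tail bound, and use that bound to count minimal cycles.

Section \ref{sec:main} describes the model and states the theorems. They are proved in Section \ref{sec:proofs}. The two estimates on ranks are established in the Appendix.

Several ingredients have earlier sources. Combining a sharp threshold theorem with an area identity is the method of Kudekar et al.\ \cite{KKM} for erasure channels; comparisons between nested codes appear in \cite{PR}, and the passage from single coordinates to whole codes is studied in \cite{PSZ}. Our tail bound uses the comparison argument for random-cluster measures \cite{Gri}, and is related to an inequality of A.~Samorodnitsky \cite{Sam}. Dominating sets are used for counting in \cite{MW}, and Hadamard's inequality is used to control torsion in \cite{Kal,HKP,LuP,NP}. For short cycles we separate the minimal ones from the larger strongly connected complexes and bound the latter by a first moment, as is done in fixed dimension in \cite{Kah,OS}. The case of fixed $d$ in Theorem \ref{t:hit} is quoted from \cite{BT,NP}.

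All homology is reduced, and logarithms are natural. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. We write $o_P(1)$ for a quantity that tends to $0$ in probability, and $C$ for an absolute constant that may vary from line to line.

\section{Setup and main results}\label{sec:main}

Give the $(d+1)$-subsets of $[n]$ independent labels, uniform on $[0,1]$, and let the $d$-faces of $Y_d(n,p)$ be those with label at most $p$. This defines an increasing process. Consider the hitting times
\begin{align*}
T_{\rm iso}&=\inf\{p: Y_d(n,p)\text{ has no isolated $(d-1)$-face}\},\\
T_{\rm hom}&=\inf\{p: H_{d-1}(Y_d(n,p);\Z)=0\},\\
T_{\partial}&=\inf\{p: Y_d(n,p)\text{ contains the boundary of a $(d+1)$-simplex}\},\\
T_{\rm cyc}&=\inf\{p: H_d(Y_d(n,p);\F)\ne0\text{ for some field }\F\}.
\end{align*}
Throughout, $d=d(n)$ is any sequence with $1\le d\le n-3$. Then $T_{\rm iso}\le T_{\rm hom}$ and $T_{\rm cyc}\le T_\partial$.

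\begin{theorem}\label{t:hit}
We have $\P(T_{\rm hom}=T_{\rm iso})\to1$ if and only if $n-d\to\infty$.
\end{theorem}

\begin{theorem}\label{t:cycle}
We have $\P(T_{\rm cyc}=T_\partial)\to1$ if and only if $d\to\infty$.
\end{theorem}

The next result describes the critical window in Theorem \ref{t:hit}.

\begin{theorem}\label{t:window}
Suppose that $d\to\infty$, $n-d\to\infty$, and
$$
\binom nd(1-p)^{n-d}\to\lambda\in(0,\infty).
$$
Then w.h.p.\ $H_{d-1}(Y_d(n,p);\Z)$ is a free abelian group whose rank is the number of isolated faces. This rank converges in distribution to a Poisson variable with mean $\lambda$.
\end{theorem}

\begin{remark}
The threshold for homological connectivity is therefore
$$
p^*=1-\binom nd^{-1/(n-d)}.
$$
If $d=o(n)$, then $p^*\sim d\log(en/d)/n$. For $d=\lfloor n^\gamma\rfloor$ with $0<\gamma<1$, this is smaller than $d\log n/n$ by the factor $1-\gamma$. If $n-d\to\infty$ and $n-d=o(n)$, then $1-p^*\sim(n-d)/(en)$. For $d\ge3$ the complex is simply connected. Hence, if also $n-d\to\infty$, it is w.h.p.\ homotopy equivalent to a wedge of $d$-spheres from time $T_{\rm iso}$ on.
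\end{remark}

Our last theorem follows the top homology beyond $T_\partial$. Put $\beta_d(\F)=\dim H_d(Y_d(n,p);\F)$.

\begin{theorem}\label{t:phase}
Suppose that $d\to\infty$ and $d=o(n)$. Let $p=c(d+1)/n$ with $c>0$ fixed.

\noindent$(i)$ If $c<1$, then w.h.p.\ $H_{d-1}(Y_d(n,p);\Z)$ is torsion-free, and $H_d(Y_d(n,p);\Z)$ has a basis of boundaries of $(d+1)$-simplices, no two of which share a $d$-face. If $c<1/e$, this basis is w.h.p.\ empty. If $1/e<c<1$, then, simultaneously for all fields $\F$,
$$
\beta_d(\F)=(1+o_P(1))\binom n{d+2}p^{d+2}.
$$
$(ii)$ If $c>1$, then, simultaneously for all fields $\F$,
$$
\beta_d(\F)=(c-1+o_P(1))\binom{n-1}{d}.
$$
\end{theorem}

\begin{remark}
For fixed $d$, the number of boundaries of simplices in $Y_d(n,c/n)$ is bounded in probability. In Theorem \ref{t:phase} there is instead an intermediate phase, $1/e<c<1$, in which they number $(ec+o(1))^d$ and still generate all of $H_d$. The theorem makes no assertion about the structure of the homology at $c=1$.
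\end{remark}

\section{Proofs}\label{sec:proofs}

All four theorems are derived from one statement about random families of sets, Proposition \ref{p:main}. We prove that statement first.

\subsection{Preliminaries}

Let $n=k+\ell$ with $k,\ell\ge1$, and write
$$
m=\min(k,\ell),\qquad \al=\frac kn,\qquad N=\binom nk,\qquad M=\binom n{k+1}.
$$
From now on a \emph{face} is a $k$-subset of $[n]$, and $E$ is the set of faces. A \emph{cycle} over a field $\F$ is a vector $z\in\F^E$ whose simplicial boundary $\partial z$ is zero. For $A\subset E$, let $\nu_\F(A)$ be the dimension of the space of cycles supported in $A$. A face is \emph{cyclic in $A$} if it lies in the support of such a cycle. A \emph{circuit} is a minimal support of a nonzero cycle. These notions depend only on the characteristic of $\F$. A \emph{shell} is the set of the $k+1$ faces contained in a $(k+1)$-set. It is a circuit over every field.

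Adding a face to $A$ raises $\nu_\F$ by one if the new face is cyclic, and leaves it unchanged otherwise. Also $\nu_\F(E)=\binom{n-1}k=(1-\al)N$. We will often use the fact that
\begin{equation}\label{e:cone}
\text{a cycle whose faces all contain a given vertex $u$ is zero.}
\end{equation}
Indeed, the coefficient of $\sigma\setminus\{u\}$ in $\partial z$ is then $\pm z(\sigma)$.

Two sets of equal size are \emph{adjacent} if they differ in exactly one element. Connectedness and distance refer to this graph, in which every face has degree $k\ell$. Recall that in a graph of maximum degree $D$, each vertex lies in at most $(eD)^{a-1}$ connected sets of size $a$.

\begin{lemma}\label{l:linear}
Let $A\subset E$, and let $s$ be an integer and $B$ a number with $|A|\le B$ and $1\le s\le B$.

\noindent$(i)$ The following sum over primes has nonnegative terms, and
$$
\sum_\pi\big(\nu_{\F_\pi}(A)-\nu_\Q(A)\big)\log\pi\le\tfrac12|A|\log k.
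$$
$(ii)$ If $\nu_\F(A)\le s$, then $A$ contains at most $(eB/s)^s$ circuits.

\noindent$(iii)$ If $\nu_\F(A')\le x|A'|$ for all $A'\subset A$, and $s\ge xw$, then $A$ contains at most $(eB/s)^{2s}$ circuits of size $w$.
\end{lemma}

\begin{proof}
$(i)$ The difference $\nu_{\F_\pi}(A)-\nu_\Q(A)$ counts the nonzero Smith invariants of $\partial|_A$ that are divisible by $\pi$. The product of the nonzero invariants divides a nonzero minor. As the columns have norm $\sqrt k$, this minor is at most $k^{|A|/2}$ in absolute value.

$(ii)$ Remove one face from a circuit, extend the rest to a basis of the columns in $A$, and put the face back. The resulting set contains no other circuit, and it omits $\nu_\F(A)-1$ faces of $A$. So there are at most $\sum_{i\le s}\binom{|A|}i\le(eB/s)^s$ circuits.

$(iii)$ We use the argument of Karger and Stein \cite{KS}. By $(ii)$ we may assume that $\nu:=\nu_\F(A)>s$. Delete a uniformly chosen cyclic face of the current set, and repeat until the dimension of the cycle space is $s$. When this dimension is $i$, the cyclic faces support an $i$-dimensional space of cycles, so there are at least $i/x$ of them. A given circuit of size $w$ thus remains intact with probability at least
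$$
\prod_{i=s+1}^\nu\Big(1-\frac si\Big)=\binom\nu s^{-1}\ge(eB/s)^{-s}.
$$
By $(ii)$, at most $(eB/s)^s$ circuits remain.
\end{proof}

For $U\subset[n]$ and $\sigma\in A$, the \emph{$U$-block} of $\sigma$ is the family
$$
\{\rho\cap U:\rho\in A,\ \rho\setminus U=\sigma\setminus U\}
$$
of subsets of $U$. We call $\sigma$ \emph{$U$-cyclic in $A$} if $\sigma\cap U$ is cyclic in this family. The empty set counts as cyclic. The property is preserved when $A$ is enlarged.

\begin{lemma}\label{l:block}
For every $A\subset E$ and $u\in U\subset[n]$,
$$
\nu_\F(A)\le\big|\{\sigma\in A: u\notin\sigma,\ \sigma\text{ is $U$-cyclic in }A\}\big|.
$$
\end{lemma}

\begin{proof}
It suffices to show that every nonzero cycle $z$ supported in $A$ is nonzero somewhere on the set on the right. Order the vertices so that $U$ comes first; this only changes signs of coordinates. Choose $\sigma$ in the support of $z$ for which $S=\sigma\setminus U$ is largest. If $\sigma\cap U=\emptyset$, we are done. Otherwise, let $\tau\subset U$ with $|\tau|=|\sigma\cap U|-1$. The coefficient of $\tau\cup S$ in $\partial z$ involves only faces $\tau\cup S\cup\{v\}$, and $z$ vanishes on those with $v\notin U$. Hence $\rho\mapsto z(\rho\cup S)$ is a nonzero cycle in the $U$-block of $\sigma$. By \eqref{e:cone}, one of its faces avoids $u$.
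\end{proof}

\begin{lemma}\label{l:geometry}
Let $k$ be sufficiently large, and let $Z$ be a circuit of size $w$ over some field. Then $Z$ is connected, and the following hold.

\noindent$(i)$ There is a connected $S\subset Z$ with $|S|\le4w\log k/k$ such that every face of $Z$ is within distance $1$ of $S$.

\noindent$(ii)$ There is a connected $S\subset Z$ with $|S|\le3w/k$ such that every face of $Z$ is within distance $2$ of $S$.

\noindent$(iii)$ The faces of $Z$ cover at most $k+5w\log k/k$ vertices.
\end{lemma}

\begin{proof}
The restriction of a cycle to a component of its support is a cycle, so $Z$ is connected. Each $(k-1)$-subset of a face of $Z$ lies in another face of $Z$. Thus each face has at least $k$ neighbors in $Z$, and each covered vertex lies in at least $k$ faces of $Z$.

A graph on $w$ vertices of minimum degree at least $k$ has a dominating set of size at most $w(1+\log(k+1))/(k+1)$; see \cite[Theorem 1.2.2]{AS}. In a connected graph, a dominating set can be made connected by at most tripling its size. This gives $(i)$.

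For $(ii)$, measure distances within $Z$ and start with any face as a center. While possible, add a new center at distance exactly $3$ from the set of earlier centers, together with the two intermediate faces. The closed neighborhoods of the centers are disjoint, so there are at most $w/(k+1)$ centers.

For $(iii)$, the set $S$ in $(i)$ covers at most $k+|S|$ vertices. Every face of $Z$ has at most one vertex not covered by $S$, so there are at most $w/k$ further vertices.
\end{proof}

\subsection{Duality and the main proposition}\label{sec:duality}

Give the faces independent uniform labels, and let $X_p\subset E$ consist of those with label at most $p$. This process represents $Y=Y_d(n,p)$ in two ways.

First, for $k=d+1$, the $d$-faces of $Y$ form $X_p$, and $\beta_d(\F)=\nu_\F(X_p)$. By the universal coefficient theorem, $H_{d-1}(Y;\Z)$ is torsion-free exactly when this number does not depend on $\F$.

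Second, let $k=n-d-1$. The complements of the $(d+1)$-sets missing from $Y$ form a copy of $X_{1-p}$, jointly in $p$. Since the full simplex is acyclic, the coboundary map identifies $H^{d-1}(Y;\F)$ with the space of $d$-cocycles of the full simplex that are supported on the missing sets. Up to signs, taking complements turns coboundaries into boundaries. As $H_{d-2}(Y;\Z)=0$, we obtain
\begin{equation}\label{e:dual}
\dim\big(H_{d-1}(Y;\Z)\otimes\F\big)=\nu_\F(X_{1-p}).
\end{equation}
Under this correspondence, isolated faces become shells.

\begin{definition}
A set $A\subset E$ is \emph{simple} if the shells contained in $A$ are pairwise disjoint and, over every field, are the only circuits in $A$.
\end{definition}

Subsets of a simple set are simple. If $A$ is simple, its shells give a basis of its cycles over every field.

Put $\theta(p)=\log(p/(1-p))$ and $\theta_*=\theta(\al)=\log(k/\ell)$. We distinguish \emph{Case I}, $\ell\ge n^{0.9}$, from \emph{Case II}, $\ell<n^{0.9}$. By passing to subsequences, we may always assume that the same case holds for all $n$. Given a fixed $\delta\in(0,1]$, set
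\begin{equation}\label{e:eps}
\vep=\begin{cases}\delta\ell/n&\text{in Case I},\\ \delta\ell\log n/n&\text{in Case II}.\end{cases}
\end{equation}
Our hypotheses will be
\begin{equation}\label{e:hyp}
m\to\infty,\qquad p^{k+1}\le M^{-4/5},\qquad\text{and, in Case I,}\quad\theta(p)\le\theta_*-\delta.
\end{equation}

\begin{proposition}\label{p:main}
Under \eqref{e:hyp}, the set $X_{pe^{-2\vep}}$ is simple w.h.p.
\end{proposition}

We also need the distribution of the number $W_p$ of shells in $X_p$, whose mean is $Mp^{k+1}$. Fewer than $n^2$ shells meet a given one, and each other such shell shares exactly one face with it. The Chen--Stein bound for dependency graphs \cite{BHJ} therefore gives
\begin{equation}\label{e:poisson}
d_{TV}\big(W_p,{\rm Poisson}(Mp^{k+1})\big)\le2n^2p^k.
\end{equation}
The right side tends to $0$ under \eqref{e:hyp}, because $m\to\infty$ implies $\log M/\log n\to\infty$.

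\subsection{Proof of Proposition \ref{p:main}}

We divide the circuits according to their size, at
$$
w_0=\max\big(k^{1.4},n^{0.14}\big).
$$

\begin{proposition}\label{p:small}
Under \eqref{e:hyp}, w.h.p.\ the shells in $X_p$ are pairwise disjoint, and every circuit in $X_p$ of size at most $w_0$, over any field, is a shell.
\end{proposition}

\begin{proof}
Let $\Phi$ be a connected family of $b$ sets of size $k+1$, with $2\le b\le k^{0.9}$. Call a face \emph{free} if it lies in exactly one member of $\Phi$. Two members share at most one face, so there are at least $b(k+2-b)$ free faces. For large $k$, they all lie in $X_p$ with probability at most $M^{-0.7b}$. Since
$$
\sum_{b\ge2}M(en^2)^{b-1}M^{-0.7b}=O\big(n^2M^{-0.4}\big)\to0,
$$
w.h.p.\ there is no such $\Phi$ whose free faces all lie in $X_p$. Assume this. Taking $b=2$ shows that the shells are disjoint.

Let $Z\subset X_p$ be a circuit of size $w\le k^{1.4}$, the support of a cycle $z$, and suppose that it covers $v$ vertices. By Lemma \ref{l:geometry}$(iii)$, some vertex $u$ is avoided by at most
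$$
\frac{w(v-k)}v\le\frac{5w^2\log k}{k^2}\le k^{0.9}
$$
faces of $Z$. Let $\Phi=\{\rho\cup\{u\}:\rho\in Z,\ u\notin\rho\}$. There is a chain $\phi$ with support $\Phi$ such that $\partial\phi$ agrees with $z$ on all faces avoiding $u$. By \eqref{e:cone}, $z=\partial\phi$. The restrictions of $\phi$ to the components of $\Phi$ have nonzero boundaries with disjoint supports, so $\Phi$ is connected by the minimality of $Z$. Its free faces lie in $Z$. Hence $|\Phi|=1$, and $Z$ is a shell.

It remains to consider $k^{1.4}<w\le n^{0.14}$. Then $k<n^{0.1}$, so we are in Case I and $p\le k/n$. By Lemma \ref{l:geometry}$(iii)$, a circuit of size $w$ is a connected family on a set of $v=\lfloor w/10\rfloor$ vertices. The expected number of such families in $X_p$ is at most
$$
n^v2^v(ekv)^wp^w\le\Big((2n)^{0.1}\,\frac{ek^2w}n\Big)^w\le n^{-w/2}.
$$
The sum over $w$ tends to $0$.
\end{proof}

Large circuits are not ruled out directly. We show only that there are few of them.

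\begin{proposition}\label{p:large}
Under \eqref{e:hyp}, we have $\log N=o(\vep w_0)$. Moreover, w.h.p., for every field $\F$ and every $w>w_0$, the set $X_p$ contains at most $e^{\vep w/2}$ circuits of size $w$ over $\F$.
\end{proposition}

\begin{proof}
All estimates below are uniform in $w>w_0$.

\medskip
\noindent\underline{\textit{Case I}}. Here $k\le m^{10/9}$ and $\vep\ge\delta k^{-0.1}/2$. Put
$$
a=\Big\lceil\frac{4w\log k}k\Big\rceil,\qquad s=\Big\lceil\frac{\vep w}{\log^2k}\Big\rceil.
$$
Using $k\le w^{5/7}$ and $\log N\le k\log n\le8w^{5/7}\log w$, we find that $w^{0.9}\le s\le w$ for large $n$, and
\begin{equation}\label{e:scales}
\log N+a\log k=o(s),\qquad ak^2\log k=o(s^2),\qquad s\log k=o(\vep w).
\end{equation}
In particular, $\log N=o(\vep w_0)$.

Since $\ell p\le\ell\al\le k$, the expected number of connected sets $S\subset X_p$ of size $a$ is at most
\begin{equation}\label{e:countS}
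N(ek\ell)^{a-1}p^a\le N(ek^2)^a=e^{o(s)}.
\end{equation}
Fix a connected $S\subset E$ of size $a$, and let $\Gamma$ be the set of faces outside $S$ that are adjacent to a face of $S$. The set $X_p\cap\Gamma$ is independent of the event $S\subset X_p$. Define $p^+$ by $\theta(p^+)=\theta(p)+\delta/2$. Then $p^+\le\al$, so $p^+|\Gamma|\le ak^2$. By Chernoff's inequality,
$$
\P\big(|X_p\cap\Gamma|>6ak^2\big)\le2^{-6ak^2}\le e^{-s}.
$$

The dimension $\nu_\F(X_{p^+}\cap\Gamma)$ is at most the number of faces in $\Gamma$ that are cyclic in $X_{p^+}$. Thus Proposition \ref{p:rank} in the Appendix gives, uniformly in $\F$,
$$
\E\big[\nu_\F(X_{p^+}\cap\Gamma)\big]\le ak^2m^{-4}=o(s).
$$
By Lemma \ref{l:tail} and Markov's inequality,
$$
\P\big(\nu_\F(X_p\cap\Gamma)>s\big)\le e^{-(\delta/2-o(1))s}.
$$
Apply this to $\Q$ and to all $\F_\pi$ with $\pi\le e^{\delta s/4}$. The total probability is at most $e^{-\delta s/5}$. For any larger prime, Lemma \ref{l:linear}$(i)$ and \eqref{e:scales} show that, when $|X_p\cap\Gamma|\le6ak^2$,
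$$
\nu_{\F_\pi}(X_p\cap\Gamma)-\nu_\Q(X_p\cap\Gamma)\le\frac{12ak^2\log k}{\delta s}\le s.
$$

Now sum over $S$, using \eqref{e:countS}, and over $w$, using $s\ge w^{0.9}$. We conclude that w.h.p.\ the following hold for all $w>w_0$. There are at most $e^s$ connected sets $S\subset X_p$ of size $a$, and for each of them the set $A=S\cup(X_p\cap\Gamma)$ satisfies
$$
|A|\le7ak^2,\qquad\nu_\F(A)\le2s+a\le3s\quad\text{for every field }\F.
$$
Every circuit of size $w$ in $X_p$ lies in such a set $A$: take $S$ from Lemma \ref{l:geometry}$(i)$ and enlarge it within the circuit to size $a$. Since $7eak^2/(3s)\le k^2$ for large $n$, Lemma \ref{l:linear}$(ii)$ bounds the number of these circuits by $e^sk^{6s}=e^{o(\vep w)}$.

\medskip
\noindent\underline{\textit{Case II}}. Now $k\sim n$ and $\log N\le\ell\log n=o(\vep w_0)$. Since $M=\binom n{\ell-1}$, for large $n$ we have
\begin{equation}\label{e:M}
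0.09\,\ell\log n\le\log M\le\ell\log n.
\end{equation}
In particular $\log M=o(k)$, so \eqref{e:hyp} implies $k(1-p)\ge0.7\log M$.

For a face $\sigma$, call a vertex $u\notin\sigma$ \emph{poor} if fewer than $\frac13\log M$ of the $k$ faces $\sigma\cup\{u\}\setminus\{v\}$, $v\in\sigma$, are missing from $X_p$. By Chernoff's inequality this has probability at most $M^{-0.08}$, and for fixed $\sigma$ these events are independent. As $N\ell^{25}M^{-2}\le n^{26}/M\to0$, w.h.p.\ no face has $25$ poor vertices. Fix such a realization of $X_p$.

Let $r=\lceil n/(\ell\sqrt{\log n})\rceil$. Choose a uniformly random $r$-set $U$ and a uniformly random $u\in U$. Fix $\sigma\in X_p$ and condition on $u$, supposing that $u\notin\sigma$ and that $u$ is not poor. Except with probability at most $2/\sqrt{\log n}$, we have $U\setminus\{u\}\subset\sigma$. In that case the $U$-block of $\sigma$ consists of $(r-1)$-subsets of $U$, and it supports a nonzero cycle only if it contains all of them. This requires $U\setminus\{u\}$ to avoid at least $\frac13\log M$ specified vertices. Therefore
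$$
\P_{U,u}\big(u\notin\sigma,\ \sigma\text{ is $U$-cyclic in }X_p\big)\le x:=\frac{25}n+\frac\ell n\Big(\frac2{\sqrt{\log n}}+e^{-(r-1)\log M/(3n)}\Big).
$$
By \eqref{e:M} and $\ell\to\infty$, we have $x=o(\ell/n)$. Averaging Lemma \ref{l:block} over $(U,u)$ shows that $\nu_\F(A)\le x|A|$ for all $A\subset X_p$ and all fields.

Put $a=\lceil3w/k\rceil$ and $s=\lceil xw\rceil$. By Lemma \ref{l:geometry}$(ii)$, each circuit of size $w$ lies within distance $2$ of one of at most $N(en^2)^a$ connected sets of size $a$. Each such neighborhood contains at most $an^4\le5sn^4$ faces. By Lemma \ref{l:linear}$(iii)$, the number of circuits of size $w$ in $X_p$ is at most $N(en^2)^a(5en^4)^{2s}$. Its logarithm is
$$
O\Big(\ell\log n+\frac{w\log n}n+xw\log n\Big)=o(\vep w).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Condition on a realization of $X_p$ with the properties in Propositions \ref{p:small} and \ref{p:large}. Let $X'=X_{pe^{-\vep}}$ and $X''=X_{pe^{-2\vep}}$. Each of the steps from $X_p$ to $X'$ and from $X'$ to $X''$ keeps every face independently with probability $e^{-\vep}$. For a given field, the conditional probability that some circuit of size greater than $w_0$ survives a given step is at most
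\begin{equation}\label{e:survive}
\sum_{w_0<w\le N}e^{\vep w/2}e^{-\vep w}\le Ne^{-\vep w_0/2}\le N^{-3}.
\end{equation}

Apply this to $\Q$ and the first step. Then w.h.p.\ the only rational circuits in $X'$ are its shells, which are disjoint. Condition also on such an $X'$. If $\nu_{\F_\pi}(X')=\nu_\Q(X')$, the shells form a basis of the cycles over $\F_\pi$, and so they are the only circuits over $\F_\pi$ as well. By Lemma \ref{l:linear}$(i)$, there are at most $N^2$ other primes, and they are determined by $X'$. Apply \eqref{e:survive} to each of them and the second step. With conditional probability at least $1-1/N$, no circuit of size greater than $w_0$ over any of these fields remains in $X''$. Then $X''$ is simple.
\end{proof}

\subsection{Proofs of Theorems \ref{t:hit}, \ref{t:cycle} and \ref{t:window}}

Let $\hat p=M^{-1/(k+1)}$, so that $\E[W_{\hat p}]=1$.

\begin{proposition}\label{p:first}
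Suppose that $m\to\infty$, and take $\delta=1/200$ in \eqref{e:eps}. Then $p=\hat pe^{3\vep}$ satisfies \eqref{e:hyp}. Moreover, w.h.p.\ $X_{\hat pe^\vep}$ is simple and contains a shell.
\end{proposition}

\begin{proof}
Put $t=\log(1/\hat p)$. The inequality $p^{k+1}\le M^{-4/5}$ means that $3\vep\le t/5$. In Case II, this follows from \eqref{e:M}.

In Case I, we use the standard bound $N\ge\al^{-k}(1-\al)^{-\ell}/\sqrt{8m}$, together with $M\ge N(1-\al)/(2\al)$ and $\log(1/(1-\al))\ge\al$. They give
$$
\log M\ge(k+1)\log(1/\al)+(\ell-1)\al-\log(6\sqrt m).
$$
Since $(\ell-1)\al\sim(k+1)(1-\al)\ge m/2$, it follows that
$$
t\ge\log(1/\al)+(1-o(1))(1-\al).
$$
Hence $3\vep\le t/5$ and $\log(\al/p)\ge(1-\al)/2$. We have $d\log p/d\theta=1-p$, which is at most $e^\delta(1-\al)$ for $\theta\in[\theta_*-\delta,\theta_*]$. As $\delta e^\delta<1/2$, this forces $\theta(p)\le\theta_*-\delta$.

Thus \eqref{e:hyp} holds, and $X_{\hat pe^\vep}$ is simple w.h.p.\ by Proposition \ref{p:main}. Its expected number of shells is $e^{\vep(k+1)}\ge e^{\delta m/2}\to\infty$. By \eqref{e:poisson}, it contains a shell w.h.p.
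\end{proof}

\begin{proof}[Proofs of Theorems \ref{t:hit} and \ref{t:cycle}]
Let $\mathcal G$ be the event that, for every $p$, the set $X_p$ supports a nonzero cycle over some field only if it contains a shell. By Section \ref{sec:duality}, each theorem is equivalent to the following assertion: for $2\le k\le n-2$, we have $\P(\mathcal G)\to1$ if and only if $k\to\infty$.

Suppose that $k\to\infty$. By passing to subsequences, we may assume that $\ell$ is constant or that $\ell\to\infty$. If $\ell$ is constant, the assertion is the hitting time theorem in the fixed dimension $d=\ell-1$, namely $\P(T_{\rm hom}=T_{\rm iso})\to1$. This is proved in \cite{BT} for $d=1$ and in \cite[Theorem 1]{NP} for $d\ge2$. If $\ell\to\infty$, it follows from Proposition \ref{p:first}, because subsets of simple sets are simple.

Conversely, suppose that $k\ge2$ is constant along a subsequence, and take $p=2k/n$. Then w.h.p.\ $|X_p|$ exceeds $\binom{n-1}{k-1}$, the rank of $\partial$, so $X_p$ supports a nonzero cycle. By Harris's inequality,
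$$
\P(W_p=0)\ge(1-p^{k+1})^M\to\exp\big(-(2k)^{k+1}/(k+1)!\big)>0.
$$
So $\P(\mathcal G)$ stays bounded away from $1$ along this subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:window}]
Take $k=n-d-1$. The hypothesis says that $M(1-p)^{k+1}\to\lambda$, so $1-p\le\hat pe^\vep$ for large $n$. By Proposition \ref{p:first}, $X_{1-p}$ is simple w.h.p. In that case \eqref{e:dual} equals $W_{1-p}$ for every field, and hence $H_{d-1}(Y_d(n,p);\Z)$ is free of rank $W_{1-p}$. The Poisson limit follows from \eqref{e:poisson}.
\end{proof}

\subsection{Proof of Theorem \ref{t:phase}}

Take $k=d+1$, so that $p=c\al$ and $\al\to0$. We are in Case I.

$(i)$ Let $\delta=\min\{1,\frac13\log(1/c)\}$ and $p'=pe^{2\vep}$. Then $p'\le e^{-\delta}\al$, and so $\theta(p')\le\theta_*-\delta$. Since $M\le(e/\al)^{k+1}$ and $\al\to0$, we also have $(p')^{k+1}\le M^{-4/5}$ for large $n$. By Proposition \ref{p:main}, $X_p$ is simple w.h.p.

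In that event $\beta_d(\F)=W_p$ for every field, so $H_{d-1}$ has no torsion. An integral cycle is a rational combination of the disjoint shells, and its coefficients are necessarily integers. Thus the shells form a basis of $H_d$ over $\Z$. By Stirling's formula, $Mp^{k+1}=(ec+o(1))^{k+1}$. The remaining claims follow from \eqref{e:poisson}.

$(ii)$ Put $R=\binom{n-1}{k-1}=\al N$, and fix $c'<1$. For every field,
$$
|X_p|-R\le\nu_\F(X_p)\le\nu_\F(X_{c'\al})+|X_p\setminus X_{c'\al}|.
$$
The left side is $(c-1+o_P(1))R$. By part $(i)$, w.h.p.\ $\nu_\F(X_{c'\al})\le|X_{c'\al}|/(k+1)$ for all fields. Hence the right side is at most $(c-c'+o_P(1))R$. Letting $c'\uparrow1$ completes the proof. \qed

\section{Appendix}

Fix a field $\F$ and omit it from the notation. No constant in this section depends on $\F$. For a fixed face $\sigma$, define
$$
q(p)=q_{k,\ell}(p)=\P\big(\sigma\text{ is cyclic in }X_p\cup\{\sigma\}\big).
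$$
This is a nondecreasing function of $p$, and it does not depend on $\sigma$. If $h(p)=\E[\nu(X_p)]/N$, then $h'=q$. In particular,
\begin{equation}\label{e:area}
\int_0^1q_{k,\ell}(p)\,dp=\frac\ell{k+\ell}.
\end{equation}
We frequently use $\theta=\theta(p)$ as the parameter. Note that $dp/d\theta=p(1-p)$, and that $p(1-p)$ changes by a factor of at most $e$ over a $\theta$-interval of length $1$.

\begin{proposition}\label{p:rank}
For every $c\in(0,1]$ and all $m\ge m_0(c)$, we have $q(p)\le m^{-4}$ whenever $\theta(p)\le\theta_*-c$.
\end{proposition}

We first prove a weaker bound, using Bourgain's theorem \cite{Bou} in the form given in \cite[Theorem 10.47]{OD}. Let $g$ be a $\{-1,1\}$-valued function on a finite product probability space. Let $g=\sum_Sg^{=S}$ be its Hoeffding decomposition and $I=\sum_i\E[{\rm Var}_i(g)]$ its total influence. Let $0<\kappa<1/2$, and suppose that $j=I/\kappa\ge1$. Then for each point $y$ there is a family $\mathcal F_y$ of at most $e^{Cj^2}$ sets, each of size at most $j$, such that
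\begin{equation}\label{e:bourgain}
\E\Big[\sum_{S\notin\mathcal F_y}g^{=S}(y)^2\Big]\le2\kappa.
\end{equation}

\begin{lemma}\label{l:weak}
For every $c\in(0,1]$ and all $m\ge m_1(c)$, we have $q(p)\le(\log m)^{-2}$ whenever $\theta(p)\le\theta_*-c$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator of the event defining $q$, and let $1\le j<m$ be an integer. We claim that, for every $T\subset E\setminus\{\sigma\}$ with $|T|\le j$,
\begin{equation}\label{e:nest}
q_{k,\ell-j}(p)\le\E[f\mid X_p\cap T]\le q_{k-j,\ell}(p).
\end{equation}
For the lower bound, choose $j$ vertices outside $\sigma$ that together meet every member of $T$, and use only the faces avoiding these vertices. For the upper bound, choose a $j$-set $\tau\subset\sigma$ that is contained in no member of $T$. If $z$ is a cycle with $z(\sigma)\ne0$, then, up to signs, $\rho\mapsto z(\rho\cup\tau)$ is a cycle on $[n]\setminus\tau$ that is nonzero at $\sigma\setminus\tau$. Thus $f=1$ implies that $\sigma\setminus\tau$ is cyclic in the link of $\tau$. In both cases the faces involved lie outside $T$, which proves \eqref{e:nest}.

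Put $\Delta=q_{k-j,\ell}-q_{k,\ell-j}\in[0,1]$ and $g=2f-1$. For $0<|S|\le j$, the component $g^{=S}$ is a signed sum of the functions $\E[g\mid X_p\cap T]$, $T\subset S$, and the signs add up to zero. By \eqref{e:nest}, $|g^{=S}|\le2^{j+1}\Delta$. Russo's formula gives $I=4\,dq/d\theta$. Since ${\rm Var}(g)=4q(1-q)$, applying \eqref{e:bourgain} with $\kappa=I/j$ yields
\begin{equation}\label{e:diff}
q(1-q)\le\frac2j\,\frac{dq}{d\theta}+e^{Cj^2}\Delta.
\end{equation}
If $\kappa=0$ or $\kappa\ge1/2$, this inequality is trivial.

Choose $j$ of order $\sqrt{\log m}$ with $e^{Cj^2}\le m^{1/4}$, and let $J=[\theta_*-c,\theta_*-c/2]$. By \eqref{e:area}, $\int_0^1\Delta\,dp=j/(n-j)$. On $J$ we have $p(1-p)\ge m/(2en)$. Therefore, for large $m$,
$$
\int_Je^{Cj^2}\Delta\,d\theta\le m^{-1/2}.
$$
Let $\eta=(\log m)^{-2}$. If $\eta\le q\le1-\eta$ throughout $J$, then dividing \eqref{e:diff} by $q(1-q)$ and integrating gives
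$$
\frac c2\le\frac4j\log\frac1\eta+\frac{2m^{-1/2}}\eta,
$$
which is false for large $m$. By monotonicity, either the lemma holds or $q(p_*)>1-\eta$, where $\theta(p_*)=\theta_*-c/2$.

Assume the latter. We can couple $X_p$ so that it contains $\lfloor p/p_*\rfloor$ independent copies of $X_{p_*}$. Thus $1-q(p)\le\eta^{\lfloor p/p_*\rfloor}$, and \eqref{e:area} gives
$$
\al=\int_0^1(1-q)\,dp\le p_*+\min\{\eta(1-p_*),2\eta p_*\}\le p_*+4\eta p_*(1-p_*).
$$
On the other hand, $\al-p_*\ge\frac c{2e}\,p_*(1-p_*)$. This is a contradiction for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rank}]
Let $\eta=(\log m)^{-2}$ and $r=\lfloor\sqrt m\rfloor$. Partition $[n]$ into sets $U_1,\dots,U_r$ whose sizes differ by at most one. For a face $\sigma$, put $k_i=|\sigma\cap U_i|$ and $\ell_i=|U_i\setminus\sigma|$. Call $\sigma$ \emph{balanced} if, for all $i$, the numbers $k_i$ and $\ell_i$ are within a factor $e^{c/8}$ of $\al|U_i|$ and $(1-\al)|U_i|$, respectively. The last two quantities are at least $\sqrt m-1$. By the hypergeometric tail bound, the proportion of unbalanced faces is $o(m^{-6})$.

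Suppose that $\theta(p)\le\theta_*-c/2$, and let $\sigma$ be balanced. Then $\min(k_i,\ell_i)\ge\sqrt m/2$ and $\theta(p)\le\log(k_i/\ell_i)-c/4$. By Lemma \ref{l:weak}, given that $\sigma\in X_p$, the face $\sigma$ is $U_i$-cyclic in $X_p$ with probability $q_{k_i,\ell_i}(p)\le5\eta$. These $r$ events are conditionally independent, because $\sigma$ is the only face involved in more than one of its blocks.

Call $\sigma\in X_p$ \emph{exceptional} if it is unbalanced, or if it is $U_i$-cyclic in $X_p$ for more than $10\eta r$ indices $i$. By Chernoff's inequality, for large $m$ the expected number of exceptional faces is at most $\al Nm^{-6}$.

Let $A$ be the set of cyclic faces of $X_p$. Then $\nu(A)=\nu(X_p)$ and $\E|A|=pNq(p)$. Average Lemma \ref{l:block} over $u\in U_i$, and then over $i$, to get
$$
\nu(X_p)\le\sum_{\sigma\in A}\frac1r\sum_{i=1}^r\frac{|U_i\setminus\sigma|}{|U_i|}\,\mathbf 1\{\sigma\text{ is $U_i$-cyclic in }X_p\}.
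$$
An exceptional face contributes at most $2(1-\al)$ to the right side. Any other face contributes at most $x:=20(1-\al)\eta$. Taking expectations, we obtain
$$
h(p)\le xp\,h'(p)+b,\qquad b:=2\al(1-\al)m^{-6}.
$$
Consequently $(h(p)-b)p^{-1/x}$ is nondecreasing as long as $\theta(p)\le\theta_*-c/2$.

Let $p_0<p_1<p_2$ correspond to $\theta=\theta_*-c$, $\theta_*-3c/4$ and $\theta_*-c/2$. Then $\log(p_2/p_1)\ge c(1-\al)/4$ and $h(p_2)\le\min(\al,1-\al)\le2\al(1-\al)$. Hence
$$
h(p_1)\le b+(p_1/p_2)^{1/x}h(p_2)\le2\al(1-\al)\big(m^{-6}+e^{-c\log^2m/80}\big).
$$
Finally,
$$
h(p_1)\ge(p_1-p_0)q(p_0)\ge\frac c{4e}\,\al(1-\al)q(p_0).
$$
It follows that $q(p_0)\le m^{-4}$ for large $m$.
\end{proof}

The last lemma turns a bound on the mean at one density into a tail bound at a slightly smaller density.

\begin{lemma}\label{l:tail}
Let $\Gamma\subset E$ and $\gamma>0$, and suppose that $\theta(p^+)=\theta(p)+\gamma$. Then
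$$
\E\big[e^{\gamma\nu(X_p\cap\Gamma)}\big]\le\exp\big(\gamma\,\E[\nu(X_{p^+}\cap\Gamma)]\big).
$$
\end{lemma}

\begin{proof}
For $0\le t\le\gamma$, let $\mu_t$ be the law of $X_p\cap\Gamma$, reweighted by $e^{t\nu}$ and normalized. Adding a face raises $\nu$ by at most one. So under $\mu_t$, whatever the states of the other faces, the odds that a given face is present are at most $e^tp/(1-p)\le p^+/(1-p^+)$. Revealing the faces one at a time shows that $\mu_t$ is stochastically dominated by the law of $X_{p^+}\cap\Gamma$. Since $\nu$ is increasing,
$$
\frac d{dt}\log\E\big[e^{t\nu(X_p\cap\Gamma)}\big]=\int\nu\,d\mu_t\le\E[\nu(X_{p^+}\cap\Gamma)].
$$
Integrate over $t\in[0,\gamma]$.
\end{proof}

\end{document}
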